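\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\De}{\Delta(\varepsilon)}
\newcommand{\ffi}{\|f\ast f\|_\infty}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{Symmetric Subsets of Dense and Sparse Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\De$ be the measure of the largest symmetric subset that is guaranteed in a subset of
$[0,1]$ of measure $\e$. Martin and O'Bryant proved that the elementary bound $\De\ge2\e-1$
is an equality for $\e\ge\frac{11}{16}=0.6875$. We show that their range is nearly the
largest possible: we have $\De\ge(154\e-69)/102$, so that equality fails for every
$\e<0.66$. The best published autoconvolution inequality excludes equality only up to
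$\e\approx0.627$.

We also sharpen both of their upper bounds. We prove that $\De=\kappa\e^2+O(\e^4)$, with an
explicit error term, where $\kappa$ is the optimal autoconvolution constant, and that
$\De<\frac{96}{121}\e^2$ for all $0<\e<\frac{11}{16}$. The proofs are elementary and can be
checked by hand.
\end{abstract}

\tableofcontents

\section{Introduction}

A set of real numbers is {\em symmetric} if some reflection $x\mapsto c-x$ maps it onto
itself. Write $\lambda$ for Lebesgue measure, and $D(A)$ for the largest measure of a
symmetric subset of a bounded measurable set $A$. How small can $D(A)$ be when $A$ fills a
given proportion of an interval? Martin and O'Bryant \cite{MO02,MO07} posed this question
and studied the function
\[
\De:=\inf\{D(A)\colon A\subseteq[0,1),\ \lambda(A)=\e\}.
\]
If $f$ is the indicator function of $A$, then $f\ast f(c)=\lambda(A\cap(c-A))$, and so
$D(A)=\ffi$.

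There are two basic lower bounds. Reflection about $\frac12$ gives $\De\ge2\e-1$. Forgetting
that $f$ is an indicator function gives $\De\ge\kappa\e^2$, where
\[
\kappa:=\inf\Big\{\ffi\colon f\ge0,\ f=0\text{ outside }[0,1],\ \int f=1\Big\}.
\]
The main theorem of \cite{MO02} asserts that $\De=2\e-1$ for $\e\ge\frac{11}{16}$, that
\[
\max\{0.591389\e^2,\ 0.5546\e^2+0.088079\e^3\}\le\De\le\frac{\pi\e^2}{(1+\sqrt{1-\e})^2},
\]
and that $\De\le\frac{96}{121}\e^2$ for $\e\le\frac{11}{16}$.

Subsequent work has concentrated on $\kappa$, which had also been studied by Schinzel and
Schmidt \cite{SS}. After improvements in \cite{MO09,MV,CS}, the best lower bound in the
literature is due to Kim and Pilanci \cite{KP}. Matolcsi and Vinuesa \cite{MV} showed that
$\kappa<\frac\pi4$, and computer searches have since lowered the upper bound further (see
\cite{Y} and the survey in \cite{KP}). The range recorded in \cite{KP} is
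\begin{equation}\label{kappa.range}
1.2937\le2\kappa\le1.502862.
\end{equation}

\subsection{Continuous Results}

Our concern is the dependence of $\De$ on $\e$, which the constant $\kappa$ does not capture.

\begin{thm}\label{main.thm}
We have:
\renewcommand{\theenumi}{\roman{enumi}}
\begin{enumerate}
\item $\De\ge\frac{154\e-69}{102}=2\e-1+\frac{25}{51}\big(\frac{33}{50}-\e\big)$ for all
$0<\e\le1$, and in particular $\De>2\e-1$ for $\e<\frac{33}{50}$;
\item $\kappa\e^2\le\De\le\frac\kappa2\big(1-\sqrt{1-4\e^2}\big)=\kappa\e^2+\kappa\e^4+O(\e^6)$
for $0<\e\le\frac12$;
\item $\De<\frac{96}{121}\e^2$ for $0<\e<\frac{11}{16}$.
\end{enumerate}
\end{thm}

Part (i) is the principal result. The set of $\e$ with $\De=2\e-1$ is an interval
$[\e_0,1]$, because $\Delta$ is Lipschitz with constant 2. The bounds of \cite{MO02} give
$0.615<\e_0\le0.6875$, and Eq.~\eqref{kappa.range} raises the lower end to $0.627$. Part (i)
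gives
\[
0.66\le\e_0\le0.6875,
\]
which removes more than half of the remaining interval. It is stronger than both $2\e-1$ and
$0.64685\e^2$ throughout the range $0.605\le\e<0.66$. To deduce $\e_0\ge0.66$ from the bound
$\De\ge\kappa\e^2$, one would need to know that $2\kappa>1.469$. We have not succeeded in
determining $\e_0$ exactly.

Part (ii) replaces the upper bound $\frac\pi4\e^2+O(\e^3)$ by one that has the correct
leading constant and no cubic term. The fact that $\De/\e^2\to\kappa$ is implicit in
\cite{SS,CV,CRV}; our addition is the explicit inequality. At particular values of $\e$,
the step functions of \cite{MV} give better numerical bounds. Part (iii) is new only for
larger $\e$, since a ten-step function in \cite{MV} already covers $\e\le0.49$.

\subsection{Discrete Results}

A set of integers is a $B^\ast[g]$ set if no integer is the sum of more than $g$ ordered
pairs of its elements. Let $R(g,n)$ be the largest size of such a set in $\{1,\dots,n\}$. By
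\cite[Proposition 5.1]{MO02},
\begin{equation}\label{discrete.eq}
\Delta\Big(\frac{R(g,n)}n\Big)\le\frac gn\qquad(n\ge g\ge1),
\end{equation}
and so Theorem~\ref{main.thm}(i) has the following immediate consequence.

\begin{cor}
$R(g,n)\le\frac{102g+69n}{154}$ for all $n\ge g\ge1$.
\end{cor}

For $0.237\le\frac gn<0.32$, this improves on both of the bounds $\frac{n+g}2$ and
$\sqrt{gn/0.64685}$.

Section~\ref{easy.sec} contains some preliminary facts, including the answer to a question
from \cite{MO02} about the modulus of continuity of $\Delta$. Part (i) of the theorem is
proved in Section~\ref{lower.sec}, and parts (ii) and (iii) in Section~\ref{upper.sec}.
Section~\ref{questions.sec} describes what is left open.

\section{Easy Bounds for $\De$}\label{easy.sec}

Besides Eq.~\eqref{discrete.eq}, we use two facts from \cite[Lemma 3.5 and Proposition
7.2]{MO02}: the inequality $|\Delta(x)-\Delta(y)|\le2|x-y|$, and the fact that $\De/\e^2$ is
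nondecreasing on $(0,1]$.

The first lemma allows us to use functions in place of sets. It is a standard rounding
argument, versions of which appear in \cite{BVV,MO02,CV}.

\begin{lem}\label{rounding.lem}
If $f\colon[0,1]\to[0,1]$ is measurable and $\int f=\e>0$, then $\De\le\ffi$.
\end{lem}

\begin{proof}
Let $p_i$ be the mean of $f$ on $[\frac{i-1}n,\frac in)$, and let $f_n$ be the step function
with these values. Then $\|f_n\ast f_n-f\ast f\|_\infty\le2\|f_n-f\|_1\to0$. Form
$S\subseteq\{1,\dots,n\}$ by including each $i$ independently with probability $p_i$.

The number of ordered pairs in $S$ with sum $k$ has expectation at most
\[
1+\sum_ip_ip_{k-i}=1+n\,f_n\ast f_n\Big(\frac{k-1}n\Big).
\]
Like $|S|$, it is a sum of at most $n$ independent random variables with values in $[0,2]$.
By Hoeffding's inequality, each of these $2n$ quantities is within $n^{2/3}$ of its
expectation, except with probability at most $2\exp(-n^{1/3}/2)$. Hence there are $B^\ast[g]$
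sets with $|S|=(\e+o(1))n$ and $g\le(\ffi+o(1))n$. The lemma follows from
Eq.~\eqref{discrete.eq}, since $\Delta$ is monotone and continuous.
\end{proof}

An estimate of the following shape is proposed in \cite[Section 8.1]{MO02}.

\begin{cor}
$|\Delta(x)-\Delta(y)|\le4\max\{x,y\}\,|x-y|$ for all $x,y\in(0,1]$.
\end{cor}

\begin{proof}
Let $x<y$. If $x\ge\frac12$, the Lipschitz condition suffices. Otherwise put
$t=\frac{y-x}{1-x}\le2(y-x)$. For any $A\subseteq[0,1)$ of measure $x$, the function
$(1-t)1_A+t1_{[0,1]}$ has integral $y$. Lemma~\ref{rounding.lem} gives
$\Delta(y)\le D(A)+2tx+t^2\le D(A)+4y(y-x)$, and we take the infimum over $A$.
\end{proof}

\section{Lower Bounds for $\De$}\label{lower.sec}

We study the complement of $A$, folded about the midpoint of the interval.
Section~\ref{window.sec} gives a family of inequalities for its two halves. With the lemmas
of Section~\ref{triangle.sec}, these are reduced in Section~\ref{reduction.sec} to five
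inequalities among four real numbers. In Section~\ref{full.sec} we show that the five
inequalities are incompatible.

\subsection{Notation}

All functions are extended by zero outside their domains. We write
\[
x_+:=\max\{x,0\},\qquad w[x,y]:=\int_x^yw,\qquad
P_t(w):=\iint_{\substack{x,y\ge0\\x+y\le t}}w(x)w(y)\,dx\,dy.
\]

Fix $A\subseteq[0,1)$ of measure $\e$. Let $f$ be the indicator function of
$\{6x-3\colon x\in A\}$, let $h:=1_{[-3,3]}-f$, and put
\[
\gamma:=\int h=6(1-\e),\qquad \eta:=6\big(D(A)-2\e+1\big)\ge0.
\]
Then $f\ast f\le6D(A)=6-2\gamma+\eta$ everywhere. Our goal is the inequality
\begin{equation}\label{goal.eq}
\gamma<2.04\,(1+\eta).
\end{equation}

For $0\le x\le3$, define $u(x):=h(-x)$ and $v(x):=h(x)$. Expanding the convolution, we find
for $0\le t\le3$ that
\[
f\ast f(t)=6-t-2\big(\gamma-u[3-t,3]\big)+h\ast h(t).
\]
Together with the corresponding formula for $f\ast f(-t)$, this gives
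\begin{equation}\label{edge.eq}
\begin{aligned}
h\ast h(t)+2u[3-t,3]&\le t+\eta,\\
h\ast h(-t)+2v[3-t,3]&\le t+\eta
\end{aligned}
\qquad(0\le t\le3).
\end{equation}

\subsection{The Window Inequality}\label{window.sec}

The integral of $h\ast h$ over a window $[-S,T]$ counts only some of the pairs formed from
the two halves of $h$. The key observation is that, near the ends of the interval, the
linear terms in Eq.~\eqref{edge.eq} make up for all of the missing pairs.

\begin{prop}\label{window.prop}
Let $S,T,c\ge0$ satisfy $S+T+c=3$. Then
\begin{multline}\label{window.eq}
P_S(u)+P_T(v)+2u[c,3]\,v[c,3]+2\int_0^cv(x)\,u[x-T,x+S]\,dx\\
\le\frac{S^2+T^2}2+(S+T)\eta.
\end{multline}
\end{prop}

\begin{proof}
Integrate the first inequality of Eq.~\eqref{edge.eq} over $[0,T]$ and the second over
$[0,S]$, and add. The resulting right-hand side is that of Eq.~\eqref{window.eq}. On the
left we have
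\[
\int_{-S}^Th\ast h=P_S(u)+P_T(v)+2\iint_{x-T\le y\le x+S}v(x)u(y)\,dx\,dy.
\]
Since $u,v\le1$, we also have
\begin{align*}
\int_0^Tu[3-t,3]\,dt&=\int u(y)(y-S-c)_+\,dy\ge\iint_{c\le x<y-S}v(x)u(y)\,dx\,dy,\\
\int_0^Sv[3-t,3]\,dt&=\int v(x)(x-T-c)_+\,dx\ge\iint_{c\le y<x-T}v(x)u(y)\,dx\,dy.
\end{align*}
The three regions of integration together cover the square $[c,3]^2$. The part of the first
region with $x<c$ supplies the remaining term.
\end{proof}

\subsection{Two Inequalities for $P_t$}\label{triangle.sec}

\begin{lem}\label{compare.lem}
If $w_1,w_2\ge0$ are integrable and $w_1[0,x]\ge w_2[0,x]$ for $0\le x\le t$, then
$P_t(w_1)\ge P_t(w_2)$.
\end{lem}

\begin{proof}
The difference is $\int_0^t(w_1+w_2)(x)\,(w_1-w_2)[0,t-x]\,dx$.
\end{proof}

\begin{lem}\label{sixth.lem}
If $t>0$ and $0\le w\le1$, then
\[
P_t(w)+\int_0^t(x-t)w(x)\,dx\ge-\frac{t^2}6.
\]
\end{lem}

\begin{proof}
By scaling we may take $t=1$. Put $\sigma=2w-1$, so that $|\sigma|\le1$. The left-hand side
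equals $-\frac18+\frac14P_1(\sigma)$, so we must show that $P_1(\sigma)\ge-\frac16$.

For $0\le s\le\frac12$, let $G(s):=\sigma[\frac12-s,\frac12+s]$. Integrating first over the
larger of the two variables gives
\[
P_1(\sigma)=2\int_0^{1/2}\sigma(\tfrac12-s)\,G(s)\,ds.
\]
Suppose that $|G|$ attains its maximum $m\le1$ at $s_0$. Almost everywhere we have
$\sigma(\frac12-s)=G'(s)-\sigma(\frac12+s)$. Thus the integrand is at least $G'G-|G|$ on
$[0,s_0]$, and it is trivially at least $-|G|$ on $[s_0,\frac12]$. Since
$|G(s)|\le\min\{m,2s\}$, we obtain
\[
P_1(\sigma)\ge m^2-2\int_0^{1/2}\min\{m,2s\}\,ds=\tfrac32m^2-m\ge-\tfrac16.\qedhere
\]
\end{proof}

The indicator function of $[0,\frac t3]$ shows that the constant $\frac16$ is best possible.

\subsection{Reduction to Four Variables}\label{reduction.sec}

\begin{prop}\label{reduction.prop}
Suppose that Eq.~\eqref{goal.eq} fails. Then there are $a,b,p,q\ge0$ such that $\ell:=a+p$
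and $r:=b+q$ satisfy $\ell+r=2.04$ and $1.02\le\ell\le1.5$, and
\begin{align}
2r\ell+\max\{a,b\}^2&\le\tfrac73,\label{I}\\
2r\ell+a^2+b^2&\le\tfrac52,\label{II}\\
r\ell-(p-a)(2b-r)+2(a-\tfrac12)_+^2&\le1,\label{III}\\
r(2\ell-1)+q(1-2a)+2(\ell-\tfrac54)_+^2&\le\tfrac76.\label{IV}
\end{align}
Moreover, if $a\ge\frac12$ and $p\ge0.65$, then
\begin{equation}\label{V}
2pr+\tfrac13a^2+\tfrac76a-2(\tfrac58-a)_+^2
+\max\big\{(\tfrac34-a)_+^2,\ \tfrac38(2p-\tfrac54)^2\big\}\le\tfrac{89}{48}.
\end{equation}
\end{prop}

\begin{proof}
Eqs.~\eqref{edge.eq} and \eqref{window.eq} remain true when $\eta$ is increased, so we may
assume that $\gamma=2.04(1+\eta)$. After a reflection we may also assume that
$\int u\ge\int v$. Now divide $u$ and $v$ by $1+\eta$, keeping their names, and set
\[
a:=u[0,1],\quad p:=u[1,3],\quad b:=v[0,1],\quad q:=v[1,3],\quad \omega:=\frac\eta{1+\eta}.
\]
We still have $0\le u,v\le1$, and now $\ell+r=2.04$ and $\ell\ge1.02$. From
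Eq.~\eqref{edge.eq} we get $2u[3-t,3]\le t+\omega(1-t)$, whence
\begin{equation}\label{tail.eq}
2u[y,3]\le\begin{cases}3-y,&0\le y\le2,\\ 3-y+\frac\omega4,&2\le y\le\frac94.\end{cases}
\end{equation}
In particular, $\ell\le1.5$ and $p\le1$.

The left-hand side of Eq.~\eqref{window.eq} is homogeneous of degree 2. Writing
$m=\frac12(S^2+T^2)$, we see that for the new $u$ and $v$ it is at most
\[
\frac{m+(S+T)\eta}{(1+\eta)^2}=m-\omega(2m-S-T)-\omega^2(S+T-m).
\]
Every window used below satisfies $m\le S+T\le2m$, so this quantity is at most $m$. When
$(S,T)=(\frac54,\frac34)$, it is at most $\frac{17}{16}-\frac\omega8$.

\medskip\noindent{\em Windows of length 3.}
For $1\le S\le2$, the part of $[0,1]^2$ where $x+y>S$ has area $\frac12(2-S)^2$. Hence
$P_S(u)\ge a^2-\frac12(2-S)^2$, and similarly for $v$. Taking $c=0$, the choices
$(S,T)=(\frac53,\frac43)$ and $(\frac43,\frac53)$ give Eq.~\eqref{I}, and the choice
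$(\frac32,\frac32)$ gives Eq.~\eqref{II}.

\medskip\noindent{\em The window $S=T=1$.}
Here $c=1$, and we have
\begin{equation}\label{unit.eq}
P_1(u)+P_1(v)+2pq+2\int_0^1v(x)\,u[0,x+1]\,dx\le1.
\end{equation}
For $0\le x\le1$, the bound $u\le1$ gives $u[0,x]\ge(x-1+a)_+$, and Eq.~\eqref{tail.eq} gives
$u[0,x]\ge\frac12(x-3+2\ell)_+$. By Lemma~\ref{compare.lem},
\[
P_1(u)\ge2(a-\tfrac12)_+^2\qquad\text{and}\qquad P_1(u)\ge2(\ell-\tfrac54)_+^2.
\]
Using $u[0,x+1]\ge a$ in Eq.~\eqref{unit.eq}, along with the identity
$2pq+2ab=r\ell-(p-a)(2b-r)$, we obtain Eq.~\eqref{III}.

Alternatively, Eq.~\eqref{tail.eq} gives $2u[0,x+1]\ge(2\ell-1)+(x-1)$. By
Lemma~\ref{sixth.lem}, Eq.~\eqref{unit.eq} then implies that
$P_1(u)+2pq+b(2\ell-1)\le\frac76$. Since $2p=(2\ell-1)+(1-2a)$, this yields Eq.~\eqref{IV}.

\medskip\noindent{\em The window $S=\frac54$, $T=\frac34$.}
Assume that $a\ge\frac12$ and $p\ge0.65$. Then $a\le0.85$, so $t:=\frac74-2a$ lies in
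$(0,\frac34]$. Again $c=1$, and we have
\begin{equation}\label{skew.eq}
P_{5/4}(u)+2pr+P_{3/4}(v)+\int_0^1v(x)K(x)\,dx\le\tfrac{17}{16}-\tfrac\omega8,
\end{equation}
where $K(x):=2u[x-\frac34,x+\frac54]-2p$. Eq.~\eqref{tail.eq} and the bound
$u[0,x-\frac34]\le x-\frac34$ (for $x\ge\frac34$) show that
\[
K(x)\ge\begin{cases}x-t,&0\le x\le\frac34,\\ \frac32-t-x-\frac\omega4,&\frac34\le x\le1.\end{cases}
\]
We apply Lemma~\ref{sixth.lem} on $[0,t]$, discard the interval $[t,\frac34]$, and use
$0\le v\le1$ on $[\frac34,1]$. The result is
\begin{equation}\label{v.part.eq}
P_{3/4}(v)+\int_0^1vK\ge-\tfrac16t^2-\tfrac12(t-\tfrac12)_+^2-\tfrac\omega{16}.
\end{equation}

It remains to bound $P_{5/4}(u)$. Let $w(x):=u(1-x)$ for $0\le x\le1$. Counting only pairs
in $[0,1]^2$ gives $P_{5/4}(u)\ge a^2-P_{3/4}(w)$. Put $d:=2-2p\in[0,\frac34]$. We have
$w[0,x]\le\min\{x,a\}$, and also $w[0,x]\le\min\{x,\frac{x+d}2\}$ by Eq.~\eqref{tail.eq}. So
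Lemma~\ref{compare.lem} lets us compare $w$ with $1_{[0,a]}$ and with $1-\frac121_{[d,1]}$:
\begin{align*}
P_{3/4}(w)&\le\tfrac9{32}-(\tfrac34-a)_+^2,\\
P_{3/4}(w)&\le\tfrac9{32}-\tfrac12(\tfrac34-d)^2+\tfrac18(\tfrac34-2d)_+^2
\le\tfrac9{32}-\tfrac38(2p-\tfrac54)^2.
\end{align*}
Substituting these bounds and Eq.~\eqref{v.part.eq} into Eq.~\eqref{skew.eq}, with
$t=\frac74-2a$, gives Eq.~\eqref{V}.
\end{proof}

\subsection{The Full Bound}\label{full.sec}

We can now prove Theorem~\ref{main.thm}(i).

\begin{prop}
$\De\ge\frac{154\e-69}{102}$ for all $0<\e\le1$.
\end{prop}

\begin{proof}
By the definitions of $\gamma$ and $\eta$, Eq.~\eqref{goal.eq} is equivalent to
$D(A)>\frac{154\e-69}{102}$. It therefore suffices to show that the numbers described in
Proposition~\ref{reduction.prop} do not exist. Suppose that they do, and write
\[
\ell=1.02+z,\qquad r=1.02-z,\qquad r\ell=1.0404-z^2,\qquad0\le z\le0.48.
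\]

If $\ell\le1.25$, then $z\le0.23$, and Eq.~\eqref{I} gives
$\max\{a,b\}^2\le0.2526+2z^2\le(0.51+\frac z2)^2$. Thus
\begin{equation}\label{half.eq}
a,b\le\tfrac\ell2\quad\text{and}\quad p\ge a\qquad(\ell\le1.25).
\end{equation}
Next, $b\le b^2+\frac14$ and Eq.~\eqref{II} give $2b-r\le U$, where
\[
U:=0.3184+z+4z^2-2a^2.
\]
Combining this with Eqs.~\eqref{III} and \eqref{half.eq}, we get
\begin{equation}\label{balanced.eq}
0.0404-z^2+2(a-\tfrac12)_+^2\le(p-a)U\qquad(\ell\le1.25).
\end{equation}
We distinguish four cases, which exhaust all possibilities.

\medskip\noindent{\em Case 1: $\ell\le1.175$ and $p\le0.675$.}
Here $z\le0.155$, $a\ge0.345+z$, and $0\le p-a\le0.33-z$. It follows that
$U\le0.08035-0.38z+2z^2\le0.081$, and Eq.~\eqref{balanced.eq} gives
\[
0.01367+0.081z-z^2\le0.
\]
This is impossible, because the left-hand side is concave and is positive at $z=0$ and at
$z=0.155$.

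\medskip\noindent{\em Case 2: $a\le\frac12$, and Case 1 does not apply.}
We show that the left-hand side of Eq.~\eqref{IV} is at least $1.16775>\frac76$. Its three
terms are nonnegative, and $r(2\ell-1)=-2\ell^2+5.08\ell-2.04$.

If $\ell\ge1.25$, the first and third terms sum to $0.08\ell+1.085\ge1.185$. If
$1.175\le\ell\le1.25$, the first term is increasing in $\ell$ and so is at least $1.16775$.
If $\ell<1.175$, then $p>0.675$, so that $1-2a\ge2.35-2\ell>0$. Also
$q\ge2.04-1.5\ell>0$ by Eq.~\eqref{half.eq}. The first two terms then sum to at least
$\ell^2-2.525\ell+2.754$, which decreases to $1.16775$ as $\ell$ increases to $1.175$.

\medskip\noindent{\em Case 3: $a\ge\frac12$, $p\le0.65$, and $\ell>1.175$.}
Here $0.155<z\le a-0.37$. If $a\ge0.85$, then $z\le0.48$ gives $2r\ell+a^2\ge2.3425$. If
$0.6\le a\le0.85$, then
\[
2r\ell+a^2\ge2.0808-2(a-0.37)^2+a^2,
\]
and this concave function of $a$ takes the values $2.335$ and $2.3425$ at the endpoints.
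Both possibilities contradict Eq.~\eqref{I}.

Hence $a<0.6$ and $z<0.23$. From $a\ge0.37+z$ we get $0\le p-a\le0.28-z$ and
$U\le0.0446-0.48z+2z^2\le0.045$. Eq.~\eqref{balanced.eq} now gives
\[
0.0404-z^2+2(z-0.13)^2\le0.045(0.28-z),
\]
that is, $z^2-0.475z+0.0616\le0$. But this quadratic has negative discriminant.

\medskip\noindent{\em Case 4: $a\ge\frac12$ and $p\ge0.65$.}
We show that Eq.~\eqref{V} fails. We use the first entry of the maximum when $\ell\le1.35$
and the second when $\ell\ge1.35$. With $r=2.04-a-p$ and $a$ fixed, either choice makes the
left-hand side a concave function of $p$. So it is enough to check the extreme values of
$p$, which lie on the five segments listed below. On each segment, three times the
difference between the left and right sides of Eq.~\eqref{V} is at least
$Q(a)-6(\frac58-a)_+^2$.
\[
\begin{array}{c|c|c|l|c}
\text{entry}&p&\text{range of }a&\qquad\qquad Q(a)&Q(\frac12)\\\hline
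\text{first}&0.65&[0.5,0.7]&4a^2-4.9a+1.546&0.096\\
\text{first}&1.35-a&[0.5,0.7]&4a^2-5.14a+1.714&0.144\\
\text{second}&1.35-a&[0.5,0.7]&5.5a^2-7.165a+2.391&0.1835\\
\text{second}&1.5-a&[0.5,0.85]&5.5a^2-7.615a+2.742&0.3095\\
\text{second}&0.65&[0.7,0.85]&a^2-0.4a-0.139&
\end{array}
\]
In the last row, $a>\frac58$ and $Q(a)\ge Q(0.7)>0$. In the other rows $Q$ has negative
discriminant, which settles the range $a\ge\frac58$. On $[\frac12,\frac58]$, the function
$Q(a)-6(\frac58-a)^2$ is concave. It is positive at $\frac58$, and it is positive at
$\frac12$ because $Q(\frac12)>\frac3{32}=0.09375$. This completes the proof.
\end{proof}

\section{Upper Bounds for $\De$}\label{upper.sec}

\subsection{Upper Bounds Derived from Smoothing}

Schinzel and Schmidt \cite{SS} made a nearly extremal function bounded by averaging it over
short intervals; see also \cite[Section 6]{CRV}. We use the same device, and control the
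averages by applying the definition of $\kappa$ to each short interval. Since the bound
$\De\ge\kappa\e^2$ is immediate, the following proposition proves Theorem~\ref{main.thm}(ii).

\begin{prop}
$\De\le\frac\kappa2\big(1-\sqrt{1-4\e^2}\big)$ for $0<\e\le\frac12$.
\end{prop}

\begin{proof}
Put $s:=\frac12(1-\sqrt{1-4\e^2})$, so that $s(1-s)=\e^2$, and let $\kappa'>\kappa$. By
scaling, there is a function $f\ge0$ supported on $[0,1-s]$ with $\int f=1$ and
$\ffi\le\kappa'/(1-s)$. For any interval $I$ of length $s$, scaling also gives
\[
\frac\kappa s\Big(\int_If\Big)^2\le\|(f1_I)\ast(f1_I)\|_\infty\le\frac{\kappa'}{1-s}.
\]
Consequently the function
\[
F:=\sqrt{\frac{\kappa(1-s)}{\kappa's}}\ f\ast1_{[0,s]}
\]
is supported on $[0,1]$ and takes values in $[0,1]$. Its integral is
$\e\sqrt{\kappa/\kappa'}$, and
\[
\|F\ast F\|_\infty\le\frac{\kappa(1-s)}{\kappa's}\,s^2\,\ffi\le\kappa s.
\]
By Lemma~\ref{rounding.lem}, $\Delta\big(\e\sqrt{\kappa/\kappa'}\big)\le\kappa s$. Now let
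$\kappa'\to\kappa$ and use the continuity of $\Delta$.
\end{proof}

\subsection{Upper Bounds Derived from a Perturbation}

The value $\Delta(\frac{11}{16})=\frac38$ in \cite{MO02} comes from the sequence
$(1,0,\frac12,1,0,1,1,1)$. We prove Theorem~\ref{main.thm}(iii) by deforming this sequence
in a direction that changes nothing to first order and gains to second order.

\begin{prop}
$\De<\frac{96}{121}\e^2$ for $0<\e<\frac{11}{16}$.
\end{prop}

\begin{proof}
Consider the following sequences, indexed by $0,\dots,7$:
\begin{align*}
X&=(2,0,1,2,0,2,2,2),\\
Y&=(-1,0,-1,-4,6,4,2,-6),\\
Z&=(3,3,3,0,-12,-6,0,10).
\end{align*}
Their sums are $11$, $0$, and $1$. Direct computation gives
\[
\begin{array}{c|rrrrrrr}
k&5&6&7&8&9&10&12\\\hline
(X\ast X)_k&12&12&12&12&12&12&12\\
(X\ast Y)_k&0&0&0&0&0&0&0\\
(Y\ast Y)_k&0&0&-44&0&44&88&-44\\
(X\ast Z)_k&0&0&8&0&-8&-16&8
\end{array}
\]
and $(X\ast X)_k\le8$ for every other $k$.

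For small $t>0$, the sequence $W:=X+tY+\frac{11}4t^2Z$ is nonnegative. Its sum is
$11(1+\frac{t^2}4)$, and its largest entry is $m=2+O(t)$. For the seven indices in the table,
the coefficients of $t$ and $t^2$ in $(W\ast W)_k$ vanish. Hence
$\max_k(W\ast W)_k=12+O(t^3)$.

Let $f$ take the value $W_i/m$ on $[\frac i8,\frac{i+1}8)$. Its integral
$\e_t=11(1+\frac{t^2}4)/(8m)$ tends to $\frac{11}{16}$ as $t\to0$. The function $f\ast f$ is
piecewise linear, with maximum $\max_k(W\ast W)_k/(8m^2)$. By Lemma~\ref{rounding.lem},
\[
\frac{\Delta(\e_t)}{\e_t^2}\le\frac{96}{121}\Big(1-\frac{t^2}2+O(t^3)\Big).
\]
Given $\e<\frac{11}{16}$, choose $t$ so small that $\e_t>\e$ and the right-hand side is less
than $\frac{96}{121}$. The proposition follows because $\De/\e^2$ is nondecreasing.
\end{proof}

\section{Some Remaining Questions}\label{questions.sec}

\subsection{The Threshold}

The main question left open is the value of $\e_0$. We have found no example that improves
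on $\e_0\le\frac{11}{16}$. We suspect that equality holds, but we cannot prove it.

A more modest goal is $\e_0\ge\frac23$. Since $\kappa\e_0^2\le2\e_0-1$, the failure of this
inequality would imply $2\kappa<1.5$, which is beyond the known constructions in
Eq.~\eqref{kappa.range}. Our argument leaves some information unused. It ignores how the
masses $p$ and $q$ are distributed in $[1,3]$, apart from Eq.~\eqref{tail.eq}, and it never
uses the fact that $uv=0$ almost everywhere when $\eta=0$.

\subsection{Small Densities}

Is the exponent 4 in Theorem~\ref{main.thm}(ii) best possible? We do not even know whether
$\De>\kappa\e^2$ for every $\e>0$. By Lemma~\ref{rounding.lem}, this would imply that no
bounded function attains the infimum defining $\kappa$.

\end{document}
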